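\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsfonts,amssymb,amscd,amsthm,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\sH}{\mathscr H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
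\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\coker}{\mathrm{Coker}}
\def\ker{\mathrm{Ker}}
\newcommand{\et}{\text{\'et}}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lv}[1]{\langle #1\rangle}
\newcommand{\Pfi}[1]{\langle\!\langle\, #1\,]\!]}

\begin{document}
\title{\textbf{Norm Varieties and Their Unramified Cohomology in Characteristic $p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\al$ be a nonzero symbol in the Kato--Milne group $H^{n+1}(F,\Z/p(n))$ of a field $F$ of characteristic $p>0$. We show that an explicit hypersurface of degree $p$ and dimension $p^n-1$ is a generic splitting variety of $\al$ of the smallest possible dimension, and we compute its $p$-primary unramified cohomology in every degree. With divisible coefficients, all unramified classes come from $F$, and the classes of $F$ that die are the multiples of $\al$. For $p=2$ we obtain the unramified cohomology of all Pfister neighbors in all degrees. These are the counterparts, at the characteristic, of theorems of Rost, Orlov--Vishik--Voevodsky, Kahn--Sujatha and Merkurjev--Suslin. They follow from a periodicity theorem in motivic cohomology, which we prove without a smooth projective model and without a Rost motive.
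\end{abstract}

\medskip

\noindent {\bf MSC classification 2020:} 11E04, 14F20, 14F42, 19E15

\section{Introduction}

Fix a field $F$ and a prime number $p$. For $j\ge 1$ and $1\le r\le\infty$ we write
\[
H^j_r(\cdot):=H^j_{\et}\bigl(\cdot\,,\,\Z/p^r(j-1)\bigr)\,,
\]
where $\Z/p^\infty$ stands for $\Q_p/\Z_p$. If $Y$ is an integral $F$-variety, the \emph{unramified cohomology group} $H^j_{r,\,nr}(F(Y)/F)$ consists of the classes in $H^j_r(F(Y))$ that come from $H^j_r(R)$ for every discrete valuation ring $R\supseteq F$ with fraction field $F(Y)$. One would like to know the kernel and the cokernel of the restriction map
\[
\eta^j_r\,:\;H^j_r(F)\lra H^j_{r,\,nr}(F(Y)/F)\,.
\]
For $p=2$ and quadrics in characteristic $\neq 2$, Kahn, Rost and Sujatha studied this question in degrees $j\le 4$ (\cite{KRS98}, \cite{KS00}).

The generic splitting varieties of symbols are the main examples for which the answer is known in all degrees. Suppose that $F$ has characteristic $0$. For a Pfister quadric, Orlov, Vishik and Voevodsky \cite{OVV07} proved that the kernel consists of the multiples of the symbol, and that the annihilator of the symbol consists of norms. Their proof of Milnor's conjecture on quadratic forms rests on this result. Kahn and Sujatha \cite{KS00} proved that $\eta^j_\infty$ is surjective for these quadrics. For odd $p$, Pfister quadrics are replaced by Rost's norm varieties (\cite{SJ06}, \cite{KM13}), and Merkurjev and Suslin \cite{MS10} generalized the results of \cite{OVV07} to them. Each of these proofs uses the Rost motive, a direct summand of the motive of a smooth projective norm variety (\cite{Voe11}).

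When $F$ has characteristic $p$, the groups $H^j_r$ are defined by logarithmic Hodge--Witt sheaves, and much less is known. For $p=2$, Hu and Sun \cite{HS} determined the kernel and the cokernel of $\eta^j_r$ for all smooth quadrics in degrees $j\le 3$. In higher degrees their work leaves the cokernel undetermined even for conics (\cite[Prop.\;5.5]{HS}). Kernels attached to Pfister forms have been studied with differential forms by Aravire and Baeza (\cite{AB03}, \cite{AB05}) and by Aravire and Jacob \cite{AJ09}, who found the kernel for conics in all degrees. For odd $p$ there is a basic obstacle to following the arguments of characteristic $0$: smooth projective norm varieties are obtained by resolution of singularities.

\medskip

In this paper we treat all symbols in characteristic $p$, for all $p$ and in all degrees. Let $n\ge 1$, $a\in F$ and $b_1,\dots,b_n\in F^*$. Consider the symbol
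\[
\al=a\,\frac{db_1}{b_1}\wedge\cdots\wedge\frac{db_n}{b_n}\;\in\;H^{n+1}_1(F)\,.
\]
For $I=(i_1,\dots,i_n)\in\{0,\dots,p-1\}^n$ put $b^I=b_1^{i_1}\cdots b_n^{i_n}$. Let $T\subseteq\bA^{p^n}_F$ be the smooth hypersurface
\[
T\;:\qquad \sum_I b^I\,x_I^p\;-\;x_0\;=\;a\,,
\]
and let $X\subseteq\bP^{p^n}_F$ be its closure.

\begin{thm}\label{mainA}
Let $F$ be a field of characteristic $p$ and assume that $\al\neq 0$.
\begin{enumerate}
\item (See $\ref{generic}$) For every field extension $L/F$, one has $\al_L=0$ if and only if $T(L)\neq\emptyset$.
\item (See $\ref{exactseq}$) For every $j\ge 1$, with $m=j-n-1$, the sequence
\[
\bigoplus_{x\in X_{(0)}}K_m^M(F(x))\xrightarrow{\;\mathrm{Norm}\;}K^M_m(F)\xrightarrow{\;\cup\,\al\;}H^j_\infty(F)\xrightarrow{\;\eta^j_\infty\;}H^j_{\infty,\,nr}(F(T)/F)\lra 0
\]
is exact. For finite $r$ one has $\coker(\eta^j_r)\cong\ker(\eta^j_r)=\al\cup K^M_m(F)$.
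\item (See $\ref{dimension}$) If $L/F(T)$ is a finite extension of degree prime to $p$, then every field $F'$ with $F\subseteq F'\subseteq L$ and $\al_{F'}=0$ has transcendence degree $p^n-1$ over $F$. In particular, no variety of smaller dimension than $T$ has property $(1)$.
\end{enumerate}
\end{thm}

The principal assertion is (2). Forms of degree $p$ of the above kind were attached to symbols by Chapman and McKinnie \cite{CM18}. Assertion (1) is classical if $n=1$ or $p=2$, and in general it is also within reach of Kato's methods for differential forms (\cite{Kato82b}). It is stronger than what Rost's construction gives in characteristic $0$, where one only finds a point over an extension of $L$ of degree prime to $p$.

For $p=2$ we deduce the following theorem. In degrees $j\le 3$ it is due to Hu and Sun.

\begin{thm}[See $\ref{pfister}$ and $\ref{witt}$]\label{mainB}
Let $F$ have characteristic $2$. Let $Y$ be the projective quadric of a nondegenerate neighbor of an anisotropic Pfister form $\pi=\Pfi{b_1,\dots,b_n\,;\,a}$. Then, for every $j\ge 1$, the map $\eta^j_\infty$ of $Y$ is surjective, and for finite $r$
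\[
\coker(\eta^j_r)\cong\ker(\eta^j_r)=\ker(\eta^j_\infty)=\al\cup K^M_{j-n-1}(F)\,.
\]
The last group is the quotient of $K^M_{j-n-1}(F)$ by the norms from the closed points of $Y$. For $j\ge n+1$, the kernel of $I^j_q(F)\to I^j_q(F(Y))$ is $I^{j-n-1}(F)\cdot\pi$.
\end{thm}

Both theorems come from a computation of the whole mod $p$ motivic cohomology $\bH^{*,*}(\cX)$ of the \v Cech simplicial scheme $\cX$ of $T$. The symbol lifts to a class $\delta\in \bH^{n+1,\,n}(\cX)$. Let $Q_i$ be the Milnor operations, and put $\theta=Q_n\cdots Q_0\,\delta$.

\begin{thm}[See $\ref{structure}$]\label{mainC}
Assume that $\al\ne0$. Then $\bigoplus_{i>w}\bH^{i,\,w}(\cX)$ is a free module over $K^M_*(F)/\mathrm{Ann}(\al)$, with basis
\[
\theta^k\cdot Q_0^{\epsilon_0}\cdots Q_n^{\epsilon_n}\delta\,,\qquad k\ge 0\,,\quad \epsilon_i\in\{0,1\}\,.
\]
\end{thm}

The answer has the same shape as the one found in \cite{MS10} in characteristic $0$, but we need a different proof. The variety $X$ is singular in general, and we know no smooth projective model of it. So we have no motive from which a Rost motive could be split off.

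We work instead in a \emph{Tate cohomology ring} $\cA$ of $\cX$, modeled on the construction of Greenlees and May \cite{GM95}. The equation of $X$ defines a class of bidegree $(1,1)$ on the smooth variety $\bP^{p^n}\setminus X$. From this class we get elements $s_0,\dots,s_n\in\cA$ with $Q_is_i=1$. They play the role of the contracting homotopies in Voevodsky's vanishing theorem for Margolis homology, and of Vishik's classes $r_i$ (\cite{Vis22}). For $\mu=Q_{n-1}\cdots Q_0\delta$ we find $\mu=\theta s_n$. Now apply Voevodsky's symmetric power operation $\phi$. It sends $\mu$ to $c\,\theta$ with $c\in\Fp^*$, and it is homogeneous of degree $p$. Hence
\[
c\,\theta=\theta^p\,\phi(s_n)\,.
\]
This equation forces $\theta$ to be invertible in $\cA$, which is the periodicity we need.

Steenrod operations at the characteristic were constructed by Primozic \cite{Pri20} and by Annala and Elmanto \cite{AE25}, following Frankland and Spitzweck \cite{FS}; see also \cite{BH26}. We use the idea of \cite{AE25} that ramification removes the obstruction to specializing an operation. Since we need the operations over a discrete valuation ring, we include the short construction.

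\

\noindent{\bf Notation and conventions.} From now on $F$ has characteristic $p>0$. We put $k_m(F)=K^M_m(F)/p$. Milnor $K$-groups of negative degree are zero. The set of closed points of a scheme $Y$ is $Y_{(0)}$.

We write $\nu_r(m)=W_r\Omega^m_{\log}$ and $\nu_\infty(m)=\varinjlim_r\nu_r(m)$, so that $H^{m+1}_r(\cdot)=H^1_{\et}(\cdot\,,\nu_r(m))$. For a field $L$ of characteristic $p$, one has $\nu_1(m)(L)=k_m(L)$ by \cite{BK86}, and $H^{m+1}_1(L)$ is the cokernel of the Artin--Schreier map $\Omega^m_L\to\Omega^m_L/d\Omega_L^{m-1}$. The class of $c\in L$ in $H^1_1(L)$ is $(c\,]$. Thus $\al=(a\,]\cup\{b_1,\dots,b_n\}$.

Finally, we put
\[
N=p^n\,,\qquad d=p^n-1\,,\qquad \ell=1+p+\cdots+p^{n-1}\,.
\]
The hypothesis $\al\neq 0$ is in force only where it is stated.

\section{The hypersurface attached to a symbol}

\newpara\label{setup} Let $P(x)=\sum_Ib^Ix_I^p-x_0$. This polynomial is $\Fp$-linear in $x$. So $U=\{P=0\}$ is an algebraic group and $T=\{P=a\}$ is a torsor under $U$. The closure $X\subseteq\bP^N_F$ is defined by the form
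\[
f=\sum_Ib^Ix_I^p-x_0z^{p-1}-az^p\,.
\]
Over an algebraic closure of $F$, a linear change of variables turns the equation of $T$ into $y^p-x_0=a$. Hence $T$ is smooth of dimension $d$, and $T$ and $X$ are geometrically integral.

\begin{lemma}\label{points}
Let $L/F$ be a field extension.
\begin{enumerate}
\item If $T(L)\neq\emptyset$, then in $H^1_1(L)$ we can write $(a\,]=\sum_{I\neq 0}\chi_I$ with $\chi_I\cup\{b^I\}=0$. In particular $\al_L=0$.
\item If $X_L$ has a closed point of degree prime to $p$, then $T(L)\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $x\in T(L)$ put $c_I=b^Ix_I^p$ and $\chi_I=(c_I]$. The equation of $T$ gives $(a\,]=\sum_{I\ne0}\chi_I$. The class $\chi_I\cup\{b^I\}$ is represented by the exact form $dc_I$. For $I\neq 0$, the element $\{b_1,\dots,b_n\}$ is a multiple of $\{b^I\}$ in the alternating algebra $k_*(L)$. Hence $\al_L=0$.

(2) Suppose first that $X$ has an $L$-point $x$ with $z=0$. Then $\sum b^Ix_I^p=0$ and $x_J\neq 0$ for some $J$. Multiply this relation by $b^{-J}$ and reduce the exponents modulo $p$. We obtain $y\in L^N$ with $\sum b^Iy_I^p=0$ and $y_0\neq 0$. Then $P(ty)=-ty_0$ for all $t\in L$, so $T(L)\neq\emptyset$.

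In the general case, it follows that $T$ has a point $x$ over an extension $L'/L$ of degree $e$ prime to $p$. This extension is separable, and its trace commutes with $P$. So $e^{-1}\mathrm{Tr}_{L'/L}(x)\in T(L)$.
\end{proof}

The next lemma will replace the rationality of isotropic quadrics. The factorization in its proof goes back to Kato \cite{Kato82b}.

\begin{lemma}\label{curves}
Let $L/F$ be an extension in which $b_1,\dots,b_n$ are $p$-independent, and let $t,\,t'\in T(L)$. Then there are a finite extension $L'/L$ of degree prime to $p$ and a rational map $\gamma:\bA^1_{L'}\dashrightarrow T_{L'}$, defined at $0$ and $1$, with $\gamma(0)=t$ and $\gamma(1)=t'$.
\end{lemma}
\begin{proof}
Put $L_i=L^p(b_1,\dots,b_i)$ for $0\le i\le n$. Let $c_i:L_i\to L_{i-1}$ be the coefficient of $1$ in the basis $1,b_i,\dots,b_i^{p-1}$. Let $D_i$ be the $L_{i-1}$-derivation of $L_i$ with $D_ib_i=b_i$. We use Cartier's criterion:
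\begin{equation}\label{cartier}
v\in L_i\text{ has the form }D_ie/e\text{ with }e\in L_i^*\iff c_i(v)=v^p\,.
\end{equation}
To see it, note that $D_i^p=D_i$ and $D_i^{p-1}v=v-c_i(v)$. Jacobson's formula gives the identity of operators $(D_i-v)^p-(D_i-v)=c_i(v)-v^p$. If $D_i-v$ has a nonzero kernel, the right side is zero. Conversely, if the right side is zero, then $D_i-v$ has an eigenvector $e$ with eigenvalue $k\in\Fp$, and it kills $eb_i^{-k}$.

Let $U_i(L)=\{v\in L_i\mid c_1\cdots c_i(v)=v^p\}$. Then $U_0(L)=\Fp$, and $x\mapsto\sum b^Ix_I^p$ identifies $U(L)$ with $U_n(L)$. By \eqref{cartier}, if $y\in U_{i-1}(L)$ and $e\in L_i^*$, then $y\cdot D_ie/e\in U_i(L)$.

Conversely, let $v\in U_i(L)$ be nonzero. Then $c_i(v)\neq 0$. After an extension of $L$ of degree less than $p$, there is $y\in L$ with $y^{p-1}=v^p/c_i(v)$. The equality $y=y^pv^{-p}c_i(v)$ shows that $y\in L_{i-1}$ and that $y\in U_{i-1}(L)$. Moreover $c_i(v/y)=(v/y)^p$. So $v=y\cdot D_ie/e$ for some $e\in L_i^*$.

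Let $v\in U_n(L)$ correspond to $t'-t$. By induction, over some $L'/L$ of degree prime to $p$ we have $v=c\prod_iD_ie_i/e_i$ with $c\in\Fp$ and $e_i\in (L'_i)^*$. Let $s$ be a variable and replace $e_i$ by $1+s^p(e_i-1)$. We get the element
\[
v(s)=c\,\prod_{i=1}^n\frac{s^p\,D_ie_i}{1+s^p(e_i-1)}\;\in\;U_n\bigl(L'(s)\bigr)\,.
\]
Write $v(s)=\sum b^Ix_I(s)^p$. The function $v(s)\in L'_n(s^p)$ is regular at $s^p=0$ and $s^p=1$, with values $0$ and $v$. At these points, the local ring of $L'_n[s^p]$ is free over that of $L'_0[s^p]$ with basis $(b^I)$. Hence all $x_I(s)$ are regular at $0$ and $1$, with $x(0)=0$ and $x(1)=t'-t$. Take $\gamma(s)=t+x(s)$.
\end{proof}

\section{Milnor operations in positive characteristic}

\newpara\label{motivic} For a noetherian scheme $S$ of finite dimension, $\SH(S)$ denotes the stable motivic $\infty$-category, with unit $\bS$ and the six operations (\cite{CD19}). Let $\bH\in\SH(S)$ be Spitzweck's mod $p$ motivic cohomology spectrum (\cite{Spi18}). It is an oriented $E_\infty$-ring and is compatible with base change. On smooth schemes over a field, or over a discrete valuation ring of mixed characteristic, it represents the hypercohomology of Bloch's cycle complexes $\Z/p(w)$.

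For $A\in\SH(S)$ and a smooth simplicial $S$-scheme $Y$ we put
\[
A^{i,\,w}(Y)=\Hom\bigl(\Sigma^\infty Y_+\,,\,A(w)[i]\bigr)\,,\qquad A^{i,\,w}=A^{i,\,w}(S)\,.
\]
We call $i$ the \emph{degree}, $w$ the \emph{weight} and $i-w$ the \emph{level}. The sum of the groups of level $j$ is written $A^{\lv j}(Y)$, or $A^{\lv j}$ if $Y=S$.

Now let $S=\Spec(F)$. By Geisser and Levine \cite{GL00}, $\Z/p^r(w)=\nu_r(w)[-w]$ on smooth $F$-schemes. Thus
\begin{equation}\label{GL}
\bH^{\lv j}(Y)=\bigoplus_wH^j_{Nis}\bigl(Y,\,\nu_1(w)\bigr)\,,
\end{equation}
and $\bH^{*,*}=k_*(F)$ is concentrated in level $0$. The spectrum $\bH$ is connective for the homotopy $t$-structure. So Morel's stable connectivity theorem (see \cite[\S\,2.1]{Hoy15}) gives
\begin{equation}\label{connective}
(\Sigma^\infty Z\wedge\bH)^{\lv j}=0\quad\text{for all }j>0\text{ and all pointed motivic spaces }Z\,.
\end{equation}

\newpara\label{phi} We recall the operation called $\phi_{p-1}$ in \cite[\S\,3]{Voe11}, in a form that allows negative degrees and weights. Let $A$ be an $E_\infty$-algebra over $\bH$ in $\SH(S)$. We work with $A$-modules and write $\one$ for the unit.

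An element $y\in A^{2k+1,\,w}$, with $k,w\in\Z$, is a morphism $\one\to\Lambda[1]$, where $\Lambda=\one(w)[2k]$. Since $A$ is oriented, the symmetry of $\Lambda\otimes\Lambda$ is homotopic to the identity. Let $M$ be the fiber of $y$. We view it as a filtered object, with $\mathrm{gr}^0=\one$ and $\mathrm{gr}^1=\Lambda$. For $e<p$, the symmetric power $\Sym^eM$ is then filtered, with graded pieces $\one,\Lambda,\dots,\Lambda^{\otimes e}$. Multiplication by $\Lambda\to M$ and contraction with $M\to\one$ give two cofiber sequences
\[
\begin{split}
\Sym^{p-2}M\otimes\Lambda\lra&\;\Sym^{p-1}M\lra\one\,,\\
\Lambda^{\otimes(p-1)}\lra&\;\Sym^{p-1}M\lra\Sym^{p-2}M\,.
\end{split}
\]
Here the null-homotopies come from the filtration. Exactness is checked on graded pieces, where the maps to be inverted are multiplications by integers between $1$ and $p-1$. Composing the two connecting morphisms, we obtain
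\[
\phi(y)\,:\;\one\lra\Sym^{p-2}M\otimes\Lambda[1]\lra\Lambda^{\otimes p}[2]\,,\qquad \phi(y)\in A^{2pk+2,\,pw}\,.
\]

The construction commutes with base change and with maps of $E_\infty$-algebras over $\bH$. It is also functorial in the pair $(\Lambda,y)$. An element $x\in A^{*,*}$ of even degree gives a morphism $(\Lambda,y)\to(\Lambda',xy)$, which induces the identity on $\one$ and $x^p$ on $\Lambda^{\otimes p}$. Therefore (cf.\ \cite[Prop.\;3.4]{Voe11})
\begin{equation}\label{homog}
\phi(xy)=x^p\,\phi(y)\,.
\end{equation}

Taking $A=\uHom(\Sigma^\infty Y_+,\bH)$, we get an operation on $\bH^{*,*}(Y)$. If $Y$ is a \v Cech simplicial scheme over a field of characteristic $0$, it is Voevodsky's operation. Indeed, $\bH$-modules are then motives with $\Z/p$ coefficients (\cite{RO08}), and $\Sigma^\infty Y_+\wedge-$ is a tensor functor from $A$-modules to motives over $Y$.

\medskip

The following theorem lists the facts from characteristic $0$ on which we rely.

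\begin{thm}[Voevodsky]\label{char0}
Over fields of characteristic $0$ there are morphisms $Q_i:\bH\to\bH(p^i-1)[2p^i-1]$, $i\ge0$, defined over $\Q$, such that $Q_0$ is the Bockstein $\beta$. Over a field $K$ containing a primitive $p^2$-th root of unity they have the following properties.
\begin{enumerate}
\item $Q_i^2=0$ and $Q_iQ_k=-Q_kQ_i$.
\item Each $Q_i$ is a graded derivation of the ring spectrum $\bH$.
\item For every class $u$ of bidegree $(1,1)$, one has $Q_iu=(\beta u)^{p^i}$ and $Q_i\beta u=0$.
\item There is $c\in\Fp^*$ such that $\phi(y)=c\,Q_ny$ for every class $y$ of bidegree $(2\ell+1,\ell)$ on a smooth \v Cech simplicial scheme with $Q_0y=\cdots=Q_{n-1}y=0$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), (2) and (3) see \cite[\S\S\,12--13]{Voe03}. The correction terms in (2) for $p=2$ are multiples of $\{-1\}$, which vanishes over $K$. The identities hold for morphisms of spectra by \cite[Thm.\;1.1]{HKO17}.

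By \cite[Thm.\;3.8]{Voe11}, on classes of bidegree $(2\ell+1,\ell)$ the operation $\phi$ is a nonzero constant multiple of $\beta P^\ell$. Assertion (4) now follows from Milnor's relation
\[
\beta P^\ell=\sum_{i=0}^n\pm\,P^{\,\ell-(p^i-1)/(p-1)}\,Q_i
\]
(\cite[Lemma\;5.13]{Voe11}). This relation also holds for $p=2$. Indeed, when $\{-1\}=0$, the motivic Steenrod operations satisfy the topological relations up to powers of $\tau$ determined by the weights, and here all terms have the same weight.
\end{proof}

\newpara\label{dvr} Let $\cO$ be a discrete valuation ring of characteristic $0$ with residue characteristic $p$. Let $\iota$ and $\jmath$ be the inclusions of its closed point and its generic point. By the purity theorem for $\bH$ (\cite[\S\,7]{Spi18}; see \cite[\S\,4]{FS} for this form), there is a cofiber sequence of $\bH$-modules
\begin{equation}\label{purity}
\bH\lra \jmath_*\bH\lra\iota_*\bH(-1)[-1]\,.
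\end{equation}
It splits after applying $\iota^*$, because the connecting map becomes an element of the group $\bH^{2,1}$ of the residue field, which is zero.

\begin{lemma}\label{special}
Let $x:A\to\bH(w)[i]$ be a morphism in $\SH(\cO)$. If $\jmath^*x=0$, then $\iota^*x=0$.
\end{lemma}
\begin{proof}
The composite of $x$ with $\bH(w)[i]\to \jmath_*\bH(w)[i]$ is zero. The latter map becomes a split monomorphism after applying $\iota^*$.
\end{proof}

Let $\zeta$ be a primitive $p^2$-th root of unity and $\cO_1=\Z_{(p)}[\zeta]$. This is a discrete valuation ring with residue field $\Fp$ and ramification index $p(p-1)$.

\begin{prop}\label{extend}
The morphisms $Q_i$ over $\Q(\zeta)$ extend to morphisms in $\SH(\cO_1)$. The restrictions of any such extensions to $\Fp$ satisfy $(1)$ and $(2)$ of Theorem\;$\ref{char0}$.
\end{prop}
\begin{proof}
Let $g:\Spec(\cO_1)\to\Spec(\Z_{(p)})$. The base change map $g^*\jmath_*\bH\to \jmath_*\bH$ gives a morphism from the pullback of the sequence \eqref{purity} for $\Z_{(p)}$ to the sequence \eqref{purity} for $\cO_1$. Both third terms are $\iota_*\bH(-1)[-1]$. The induced map between them is $\bH$-linear, so it is multiplication by some $e\in\bH^{0,0}(\Fp)=\Fp$.

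The class $\{p\}\in\bH^{1,1}(\Q)$ does not come from $\Z_{(p)}$, so its image in the third term is nonzero. Over $\Q(\zeta)$, the element $p$ is a unit times a $p$-th power, so $\{p\}$ comes from $\cO_1$. Hence $e=0$. Thus $g^*\jmath_*\bH\to \jmath_*\bH$ factors through $\bH$.

As $Q_i$ is defined over $\Q$, its adjoint $\bH\to \jmath_*\bH(p^i-1)[2p^i-1]$ over $\cO_1$ factors through the corresponding twist of $g^*\jmath_*\bH$. It therefore factors through that of $\bH$, which gives the extension. For the second assertion, apply Lemma\;\ref{special} with $A=\bH$ and $A=\bH\wedge\bH$.
\end{proof}

We fix such extensions, with $Q_0=\beta$. By base change we have operations $Q_i$ over all $\cO_1$-schemes, and in particular over all fields of characteristic $p$. Note that $Q_i$ raises the level by $p^i$.

We also fix a complete discrete valuation ring $\cO\supseteq\cO_1$ with residue field $F$. One may take $\cO=C[\zeta]$, where $C$ is a Cohen ring of $F$.

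\section{The \v Cech scheme of a symbol}

\newpara\label{facts} Let $\sH^j_r$ be the Nisnevich sheaf associated to $H^j_r(\cdot)$. We use the following known facts.
\begin{itemize}
\item[(a)] For a smooth connected variety $Y$, the group $H^0(Y,\sH^j_r)$ is the subgroup of $H^j_r(F(Y))$ of classes that come from all local rings of codimension $1$. It is also the group of sections of the corresponding Zariski sheaf. If $Y$ is proper, it equals $H^j_{r,\,nr}(F(Y)/F)$. See \cite{GS88} and \cite[\S\S\,5, 7, 8]{CHK97}.
\item[(b)] A proper morphism of smooth connected varieties with rational generic fiber induces an isomorphism on $H^0(\cdot\,,\sH^j_r)$ (\cite[Thm.\;8.6.1]{CHK97}).
\item[(c)] For a field $L\supseteq F$, the group $H^j_\infty(L)$ is divisible and its $p^r$-torsion subgroup is $H^j_r(L)$ (\cite{Izh91}; cf.\ \cite[(3.10)]{HS}).
\item[(d)] For a discrete valuation ring $R\supseteq F$ with fraction field $L$, the map $H^j_r(R)\to H^j_r(L)$ is injective (\cite[Thm.\;4.1]{Shi07}).
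\end{itemize}
By (c) and (d), $H^j_{r,\,nr}$ is the $p^r$-torsion subgroup of $H^j_{\infty,\,nr}$.

\newpara\label{cech} Let $\cX$ be the simplicial scheme with $\cX_k=T^{k+1}$. Its cohomology is taken in the Nisnevich topology unless we indicate otherwise. Since $T$ has a point over a finite separable extension, $\cX$ and $\Spec(F)$ have the same \'etale cohomology. Also $H^2_{\et}(F,\nu_r(m))=0$. The Leray spectral sequence for the change of topology therefore gives $\bH^{\lv0}(\cX)=k_*(F)$ and, for $1\le r\le\infty$, an exact sequence
\begin{equation}\label{leray}
0\to H^1\bigl(\cX,\nu_r(m)\bigr)\to H^{m+1}_r(F)\to H^0\bigl(\cX,\sH^{m+1}_r\bigr)\to H^2\bigl(\cX,\nu_r(m)\bigr)\to 0\,.
\end{equation}
Here $H^0(\cX,\sH^{m+1}_r)$ consists of the sections over $T$ whose two pullbacks to $T\times T$ agree. For $r=1$, the first map is $k_*(F)$-linear.

By Lemma\;\ref{points} (1), there is a unique $\delta\in H^1(\cX,\nu_1(n))=\bH^{n+1,\,n}(\cX)$ that maps to $\al$. Put
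\[
\mu=Q_{n-1}\cdots Q_0\,\delta\in\bH^{2\ell+1,\,\ell}(\cX)\,,\qquad
\theta=Q_n\,\mu\in\bH^{2p\ell+2,\,p\ell}(\cX)\,.
\]

\begin{prop}\label{kraines}
We have $\phi(\mu)=c\,\theta$ for some $c\in\Fp^*$.
\end{prop}
\begin{proof}
We first lift $\cX$ and $\delta$ to $\cO$. Choose lifts $\wt a\in\cO$ and $\wt b_i\in\cO^*$. They define a lift $\wt T$ of $T$, which is smooth over $\cO$ at all points of $T$. Let $\chi\in H^1_{\et}(\cO,\Z/p)$ be the lift of $(a\,]$, and put
\[
\wt\al=\chi\cup\{\wt b_1\}\cup\cdots\cup\{\wt b_n\}\;\in\;H^{n+1}_{\et}\bigl(\cO,\,\Z/p(n)\bigr)\,.
\]

Let $t$ be a point of the scheme $T$, and let $R$ be the henselization of the local ring of $\wt T$ at $t$. The groups $H^1_{\et}(R,\Z/p)$ and $H^2_{\et}(R,\Z/p(1))=\Br(R)[p]$ agree with those of the residue field $F(t)$. By Lemma\;\ref{points} (1), over $R$ we have
\[
\chi=\sum_{I\ne0}\chi_I\,,\qquad \chi_I\cup\{\wt b^I\}=0\,,\qquad\chi_I\cup\{-1\}=0\,.
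\]
The last relation holds because $\{-1\}=0$ in $k_1(F(t))$. These relations already hold on an \'etale neighborhood $V_t$ of $t$ that has trivial residue extension at $t$ and is smooth over $\cO$. Since $\{\wt b_i\}^2=\{-1\}\cup\{\wt b_i\}$, the product $\{\wt b_1\}\cup\cdots\cup\{\wt b_n\}$ lies in the ideal generated by $\{\wt b^I\}$ and $\{-1\}$, for each $I\neq0$. Hence $\wt\al$ vanishes on $V_t$.

Let $V$ be a disjoint union of finitely many $V_t$ such that $V_F\to T$ is a Nisnevich cover. Let $\cV$ be the \v Cech simplicial scheme of $V$ over $\cO$. Then $\cV_F\to\cX$ is a local equivalence for the Nisnevich topology.

By \cite[Thm.\;1.2]{Gei04} and the norm residue theorem \cite{Voe11}, for every smooth $\cO$-scheme $Y$ the cone $C(Y)$ of
\[
R\Gamma\bigl(Y,\,\Z/p(n)\bigr)\lra R\Gamma_{\et}\bigl(Y,\,\Z/p(n)\bigr)
\]
has no cohomology in degrees $\le n$. So $H^{n+1}(C(\cV))\to H^{n+1}(C(V))$ is injective. As $\wt\al$ vanishes on $V$, its pullback to $\cV$ comes from a class $\wt\delta\in\bH^{n+1,\,n}(\cV)$. The restriction of $\wt\delta$ to the special fiber has \'etale class $\al$. By \eqref{leray}, it equals $\delta$.

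Put $\wt\mu=Q_{n-1}\cdots Q_0\,\wt\delta$. On the generic fiber, $\wt\mu$ is killed by $Q_0,\dots,Q_{n-1}$. So the class $\phi(\wt\mu)-c\,Q_n\wt\mu$ vanishes there, by Theorem\;\ref{char0} (4). By Lemma\;\ref{special} it vanishes on the special fiber, where it equals $\phi(\mu)-c\,\theta$.
\end{proof}

\section{Tate cohomology and periodicity}

\newpara\label{tate} Let $E=\Sigma^\infty\cX_+\in\SH(F)$, and let $\wt E$ be the cofiber of $E\to\bS$. The projections $\cX\times\cX\to\cX$ are equivalences. Hence $E\wedge\wt E=0$, and $\wt E$ is an idempotent $E_\infty$-algebra. Define
\[
\wt\bH=\wt E\wedge\bH\,,\qquad\wh\bH=\wt E\wedge\uHom(E,\bH)\,,\qquad\cA=\wh\bH^{*,*}\,.
\]
The fiber $\uHom(\wt E,\bH)$ of $\bH\to\uHom(E,\bH)$ is an $\wt E$-module, so it is killed by $E\wedge-$. We thus have a morphism of cofiber sequences
\begin{equation}\label{square}
\begin{CD}
E\wedge\bH @>>> \bH @>>> \wt\bH\\
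@| @VVV @VVV\\
E\wedge\bH @>>> \uHom(E,\bH) @>>> \wh\bH
\end{CD}
\end{equation}
The square on the right consists of $E_\infty$-algebras over $\bH$. Its vertices are obtained from $\bH$ by applying exact lax symmetric monoidal functors that commute with twists. So the $Q_i$ act on the whole square, as anticommuting derivations of square zero. We call $\cA$ the \emph{Tate cohomology ring} of $\cX$.

\begin{lemma}\label{levels}
\
\begin{enumerate}
\item The map $\bH^{\lv j}(\cX)\to\cA^{\lv j}$ is bijective for $j>0$, and $k_*(F)\to\cA^{\lv0}$ is surjective. In particular $\cA^{0,0}$ is a quotient of $\Fp$.
\item If $x\in\cA$ has level $\le0$ and $Q_ix$ has positive level, then $Q_ix=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use the lower row of \eqref{square} and \eqref{connective}.

(2) The map $\bH^{\lv j}\to\bH^{\lv j}(\cX)$ is injective for all $j$ and bijective for $j\le 0$. So the common cofiber of the two vertical maps in \eqref{square} has no classes of level $\le0$. Hence $x$ is the image of some $x'\in\wt\bH^{*,*}$. By \eqref{connective}, $Q_ix'=0$.
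\end{proof}

\newpara\label{support} Let $g:Y\to\Spec(F)$ be a scheme of finite type that admits an $F$-morphism to $X$. By Lemma\;\ref{points} (2), $T$ has a point over every residue field of $Y$. So the smooth morphism $T\times Y\to Y$ has sections locally for the Nisnevich topology, and
\begin{equation}\label{vanish}
g^*\wt E=0\quad\text{in }\SH(Y)\,.
\end{equation}

Put $\bP=\bP^N_F$ and $W=\bP\setminus X$. Let $\sigma:X\to\bP$ be the inclusion and $q:\bP\to\Spec(F)$ the projection. By localization, $\Sigma^\infty(\bP/W)=q_\sharp\sigma_*\bS$. The projection formulas and \eqref{vanish} give $\wt E\wedge\Sigma^\infty(\bP/W)=0$. Together with the projective bundle theorem, this yields
\begin{equation}\label{PW}
\wt\bH^{*,*}(W)\cong\wt\bH^{*,*}(\bP)=\wt\bH^{*,*}[h]/(h^{N+1})\,,
\end{equation}
where $h$ is the hyperplane class.

\begin{lemma}\label{dual}
There are elements $s_i\in\wt\bH^{\,1-2p^i,\;1-p^i}$, $0\le i\le n$, such that $Q_is_i=1$ and $Q_ks_i=0$ for $k\neq i$.
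\end{lemma}
\begin{proof}
Lift $f$ to a form of degree $p$ over $\cO$, and let $W_\cO\subseteq\bP^N_\cO$ be the open set where the lift is invertible. The $p$-th power of the hyperplane bundle is trivial on $W_\cO$. So there is $u\in\bH^{1,1}(W_\cO)$ with $\beta u=h$. By Theorem\;\ref{char0} (3) and Lemma\;\ref{special}, on the special fiber $W$ we have $Q_ku=h^{p^k}$ and $Q_kh=0$.

Using \eqref{PW}, write the image of $u$ in $\wt\bH^{1,1}(W)$ as $\wt u=\sum_{e=0}^Nu_eh^e$. Then $\sum_e(Q_ku_e)h^e=h^{p^k}$. Put $s_i=u_{p^i}$ and compare coefficients.
\end{proof}

We keep the notation $s_i$ for the images in $\cA$. The level of $s_i$ is $-p^i$.

\begin{thm}\label{unit}
In $\cA$ we have $\delta=s_0s_1\cdots s_n\,\theta$. If $\al\neq0$, then $\cA\neq0$ and $\theta$ is invertible in $\cA$.
\end{thm}
\begin{proof}
Let $x\in\cA^{\lv j}$ with $0<j\le p^i$. Then $s_ix$ has level $\le 0$, so $Q_i(s_ix)=0$ by Lemma\;\ref{levels} (2). By the Leibniz rule, this says that $x=s_i\,Q_ix$.

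The level of $Q_{i-1}\cdots Q_0\delta$ is $1+(p^i-1)/(p-1)$, which is at most $p^i$. Applying the preceding formula for $i=0,\dots,n$, we get
\[
\delta=s_0s_1\cdots s_n\,\theta\qquad\text{and}\qquad\mu=s_n\,\theta\,.
\]

Suppose $\al\ne0$. Then $\delta\neq0$ in $\cA$ by Lemma\;\ref{levels} (1), and so $\theta\neq0$. The operation $\phi$ commutes with the map $\bH^{*,*}(\cX)\to\cA$, and $\theta$ has even degree. By Prop.\;\ref{kraines} and \eqref{homog},
\[
c\,\theta=\phi(\mu)=\phi(\theta s_n)=\theta\cdot\bigl(\theta^{p-1}\phi(s_n)\bigr)\,.
\]
Thus $\theta^{p-1}\phi(s_n)$ is a nonzero element of $\cA^{0,0}=\Fp$. It is therefore invertible, and so is $\theta$.
\end{proof}

\begin{thm}\label{structure}
Assume $\al\neq0$. Then $\cA^{\lv0}=k_*(F)/\mathrm{Ann}(\al)$, and $\bigoplus_{j>0}\bH^{\lv j}(\cX)$ is a free module over this ring with basis $\theta^k\cdot Q_0^{\epsilon_0}\cdots Q_n^{\epsilon_n}\delta$, where $k\ge0$ and $\epsilon_i\in\{0,1\}$. In particular,
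\[
\bH^{\lv1}(\cX)=k_*(F)\cdot\delta\qquad\text{and}\qquad\bH^{\lv2}(\cX)=\beta\bigl(\bH^{\lv1}(\cX)\bigr)\,.
\]
\end{thm}
\begin{proof}
Let $Z_i\subseteq\cA$ be the subring killed by $Q_0,\dots,Q_{i-1}$. Put $Z=Z_{n+1}$. For $i\le n$, the ring $Z_i$ contains $s_i$ and is stable under $Q_i$. The identity $x=Q_i(s_ix)+s_iQ_ix$ shows that every $x\in Z_i$ has the form $y+s_iy'$ with $y,y'\in Z_{i+1}$. This expression is unique, since $y'=Q_ix$. By induction, $\cA$ is a free $Z$-module with basis the products $s_J=\prod_{i\in J}s_i$, for $J\subseteq\{0,\dots,n\}$.

Next we determine $Z$. The level of $\theta$ is
\[
\lambda=1+(1+p+\cdots+p^n)\,.
\]
We have $\theta^{\pm1}\in Z$. By Lemma\;\ref{levels} (2) we also have $\cA^{\lv0}\subseteq Z$. Let $x\in Z$ have level $j$ with $0<j<\lambda$. Then
\[
x=Q_n\cdots Q_0\,(s_0\cdots s_n\,x)\,,
\]
and $s_0\cdots s_nx$ has level $j-\lambda+1\le0$. One of the successive operations goes from a level $\le0$ to a positive level. So $x=0$ by Lemma\;\ref{levels} (2). As $\theta$ is invertible, we conclude that $Z=\cA^{\lv0}[\theta^{\pm1}]$.

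Hence $\cA$ is free over $\cA^{\lv0}$ with basis $s_J\theta^k$, $k\in\Z$. Such an element has positive level if and only if $k\ge1$. By Theorem\;\ref{unit},
\[
Q_0^{\epsilon_0}\cdots Q_n^{\epsilon_n}\delta=\pm\, s_J\,\theta\,,\qquad J=\{i\mid\epsilon_i=0\}\,.
\]
By Lemma\;\ref{levels} (1), this gives the asserted basis. Since $\delta$ is a basis element, the kernel of $k_*(F)\to\cA^{\lv0}$ is the annihilator of $\delta$. By \eqref{leray}, it is also the annihilator of $\al$.

The only basis element of level $1$ is $\delta$, and the only one of level $2$ is $\beta\delta$. As $\beta$ vanishes on $k_*(F)$, the last assertion follows.
\end{proof}

\section{Results for the norm hypersurface}

\newpara\label{BM} For a projective scheme $g:Y\to\Spec(F)$ and an $\bH$-module $A$, put $B(Y,A)=g_*g^!A$. This object is covariant in $Y$, compatibly with the counits $\varepsilon:B(Y,A)\to A$. If $Y$ is closed in $\bP^e_F$, then $B(Y,A)^{i,\,w}$ is the cohomology with supports $A^{i+2e,\,w+e}_Y(\bP^e_F)$. In these terms, $\varepsilon$ forgets the supports and takes the coefficient of $h^e$. For $A=\bH$, these groups are computed by the Gersten resolution of the sheaves $\nu_1(\cdot)$, whose terms are the Milnor $K$-groups mod $p$ of the residue fields (\cite{GS88}, \cite{GL00}).

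\begin{lemma}\label{norms}
Every element of the kernel of $k_m(F)\to\cA$ is a sum of norms from closed points of $X$.
\end{lemma}
\begin{proof}
By \eqref{square} and the equality $\bH^{\lv0}(\cX)=k_*(F)$, such an element comes from $(E\wedge\bH)^{m,m}$. The cofiber of $\Sigma^\infty T_+\to E$ is built from simplicial suspensions of pointed spaces. So, by \eqref{connective}, the element comes from $(\Sigma^\infty T_+\wedge\bH)^{m,m}$. As $T$ is open in $X$, the map $\Sigma^\infty T_+\wedge\bH\to\bH$ factors through $\varepsilon:B(X,\bH)\to\bH$.

By the Gersten resolution, the group $B(X,\bH)^{m,m}=H^N_X(\bP,\nu_1(N+m))$ is generated by the groups $k_m(F(x))$, $x\in X_{(0)}$. It remains to see that $\varepsilon$ is given by the norms, and this can be checked on $H^N(\bP,\nu_1(N+m))$. There, both $\varepsilon$ and the sum of the norm maps (\cite{Rost96}) are left inverses of the push-forward from a rational point. This push-forward is bijective by the projective bundle theorem, so the two maps agree.
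\end{proof}

\begin{thm}\label{generic}
Assume $\al\neq0$. For every field extension $L/F$, one has $\al_L=0$ if and only if $T(L)\neq\emptyset$.
\end{thm}
\begin{proof}
One implication is Lemma\;\ref{points} (1). Suppose $\al_L=0$. Then $\delta_L=0$ by \eqref{leray}, and hence $\theta_L=0$. Let $\cA_L$ be the Tate cohomology ring of $\cX_L$. Base change gives a ring homomorphism $\cA\to\cA_L$, which sends the invertible element $\theta$ to $0$. So $\cA_L=0$. By Lemma\;\ref{norms} over $L$, with $m=0$, the variety $X_L$ has a closed point of degree prime to $p$. Now use Lemma\;\ref{points} (2).
\end{proof}

\begin{prop}\label{descent}
Assume $\al\neq0$. For every $j\ge1$ there is an exact sequence
\[
0\lra\al\cup k_{j-n-1}(F)\lra H^j_\infty(F)\lra H^0\bigl(\cX,\sH^j_\infty\bigr)\lra0\,.
\]
\end{prop}
\begin{proof}
The variety $T$ has a point over the extension $F[x_0]/(x_0^p-x_0-a)$ of degree $p$. A class in the kernel vanishes over this extension, so it is killed by $p$ and lies in $H^j_1(F)$. The kernel is now given by \eqref{leray} and Theorem\;\ref{structure}.

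By \eqref{leray}, the cokernel is $G=H^2(\cX,\nu_\infty(j-1))$. This is a $p$-primary torsion group, and $G[p]$ is the image of $H^2(\cX,\nu_1(j-1))$. By Theorem\;\ref{structure}, every element of the latter group is a Bockstein, so it already dies in $H^2(\cX,\nu_2(j-1))$. Thus $G[p]=0$, and $G=0$.
\end{proof}

\begin{thm}\label{exactseq}
Assume $\al\neq0$. Let $j\ge1$ and $m=j-n-1$. The sequence
\[
\bigoplus_{x\in X_{(0)}}K_m^M(F(x))\lra K^M_m(F)\xrightarrow{\;\cup\,\al\;}H^j_\infty(F)\xrightarrow{\;\eta^j_\infty\;}H^j_{\infty,\,nr}(F(T)/F)\lra 0
\]
is exact. For finite $r$, $\coker(\eta^j_r)\cong\ker(\eta^j_r)=\ker(\eta^j_\infty)$.
\end{thm}
\begin{proof}
By Lemma\;\ref{points}, $\al$ vanishes over every residue field of $X$. So the norms annihilate $\al$, by the projection formula (\cite{Kato80}). The converse follows from Theorem\;\ref{structure} and Lemma\;\ref{norms}. Here we use that $pK^M_m(F)$ consists of norms, because $X$ has a point of degree $p$. Exactness at $H^j_\infty(F)$ follows from Prop.\;\ref{descent} and (\ref{facts})\,(a).

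To prove that $\eta^j_\infty$ is surjective, let $\xi$ be an unramified class. It lies in $H^0(T,\sH^j_\infty)$. By Prop.\;\ref{descent}, it suffices to show that its two pullbacks to $T\times T$ agree, and this can be tested over $L=F(T\times T)$. Since $\al\ne0$, the $b_i$ are $p$-independent in $F$, and hence in the separable extension $L$. Let $t,t'\in T(L)$ be the two projections, and choose $L'$ and $\gamma$ as in Lemma\;\ref{curves}.

The point $\gamma(0)=t$ lies over the generic point of $T$. So $\gamma$ induces an inclusion $F(T)\subseteq L'(s)$. The local ring of a closed point of $\bP^1_{L'}$ meets $F(T)$ either in $F(T)$ or in a discrete valuation ring containing $F$. Hence $\gamma^*\xi$ lies in $H^0(\bP^1_{L'},\sH^j_\infty)$, which is $H^j_\infty(L')$ by (\ref{facts})\,(b). Evaluating at $0$ and $1$, we get $t^*\xi=t'^*\xi$ over $L'$. As $[L':L]$ is prime to $p$, the same holds over $L$.

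Finally, put $C=\ker(\eta^j_\infty)$, a group killed by $p$. Apply the snake lemma to multiplication by $p^r$ on the exact sequence
\[
0\lra C\lra H^j_\infty(F)\lra H^j_{\infty,\,nr}(F(T)/F)\lra0\,,
\]
as in \cite[Lemma\;4.3]{HS}. By (\ref{facts}), we obtain the exact sequence
\[
0\lra C\lra H^j_r(F)\lra H^j_{r,\,nr}(F(T)/F)\lra C\lra0\,.\qedhere
\]
\end{proof}

The last result of this section is proved by a form of Rost's degree formula that tolerates the singularities of $X$ (compare \cite[\S\,4]{Voe11}).

\begin{thm}\label{dimension}
Assume $\al\neq0$. Let $L/F(T)$ be a finite extension of degree prime to $p$, and let $F'$ be a field with $F\subseteq F'\subseteq L$ and $\al_{F'}=0$. Then $F'$ has transcendence degree $d$ over $F$.
\end{thm}
\begin{proof}
Let $g:Y\to\Spec(F)$ be a projective scheme that maps to $X$. By \eqref{vanish} and the projection formula, $\wt E\wedge g_*G=0$ for all $G\in\SH(Y)$. Hence $g^!\wt\bH=0$. With (\ref{BM}), this gives
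\[
B(Y,E\wedge\bH)^{-2d,\,-d}=B(Y,\bH)^{-2d,\,-d}=\CH_d(Y)/p\,.
\]
The counit thus defines maps $\varepsilon_Y:\CH_d(Y)/p\to(E\wedge\bH)^{-2d,\,-d}$, which are compatible with push-forward.

We claim that $\varepsilon_X\neq0$. The classes $u$ and $\wt u$ in the proof of Lemma\;\ref{dual} form a commutative square
\[
\begin{CD}
\Sigma^\infty W_+ @>>> \Sigma^\infty\bP_+\\
@VuVV @VV{\wt u}V\\
\bH(1)[1] @>>> \wt\bH(1)[1]
\end{CD}
\]
Passing to cofibers, we get a class $v\in(E\wedge\bH)_X^{2,1}(\bP)=\CH_d(X)/p$. Its image in $(E\wedge\bH)^{2,1}(\bP)$ is $\partial\wt u$, where $\partial$ is the connecting map of the upper row of \eqref{square}. Taking the coefficient of $h^N$, we find $\varepsilon_X(v)=\partial s_n$. Now $s_n\neq0$, because $Q_ns_n=1$ and $\cA\neq0$. Also $\partial$ is injective in the bidegree of $s_n$, since $\bH^{*,*}$ is zero in negative weights. This proves the claim.

Suppose that $F'$ has transcendence degree $<d$. By Theorem\;\ref{generic} there is a point $t'\in T(F')$. Let $t\in T(L)$ be given by the generic point, and let $Y\subseteq X\times X$ be the closure of the image of $(t,t')$. The first projection $Y\to X$ is generically finite of degree prime to $p$. So it is finite \'etale over a dense open subset of $T$, and it induces an isomorphism on $\CH_d/p$. The second projection factors through a variety of dimension $<d$, so it induces zero. Computing $\varepsilon_Y$ with each of the two projections, we get $\varepsilon_Y\neq0$ and $\varepsilon_Y=0$, a contradiction.
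\end{proof}

\section{Pfister quadrics in characteristic 2}

We first transfer the results to other generic splitting varieties. The next proposition holds for every $p$.

\begin{prop}\label{other}
Assume $\al\neq0$. Let $Y$ be a smooth projective geometrically integral $F$-variety which becomes rational over $F(Y)$. Suppose that, for every field extension $L/F$, one has $Y(L)\neq\emptyset$ if and only if $\al_L=0$. Then Theorem\;$\ref{exactseq}$ holds with $Y$ in place of both $T$ and $X$.
\end{prop}
\begin{proof}
By Theorem\;\ref{generic} and Lemma\;\ref{points}, the varieties $Y$, $T$ and $X$ have points over the same fields. So the norms from the closed points of $Y$ and of $X$ generate the same subgroup of $K^M_m(F)$. Moreover, both projections from $T\times Y$ have sections locally for the Nisnevich topology. Hence the \v Cech simplicial scheme of $Y$ is locally equivalent to $\cX$.

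By (\ref{facts})\,(b), both projections $Y\times Y\to Y$ induce isomorphisms on $H^0(\cdot\,,\sH^j_\infty)$. Each of these is inverse to restriction to the diagonal, so they coincide. Therefore
\[
H^j_{\infty,\,nr}(F(Y)/F)=H^0\bigl(Y,\sH^j_\infty\bigr)\cong H^0\bigl(\cX,\sH^j_\infty\bigr)\,,
\]
and Prop.\;\ref{descent} applies. The case of finite $r$ follows as in Theorem\;\ref{exactseq}.
\end{proof}

For $n=1$, this computes in all degrees the $p$-primary unramified cohomology of the Severi--Brauer variety of a cyclic division algebra of degree $p$.

\newpara\label{forms} Now let $p=2$. We follow \cite{EKM08} for quadratic forms. Let $I^m(F)$ be the $m$-th power of the fundamental ideal in the Witt ring of symmetric bilinear forms. Let $I_q(F)$ be the Witt group of nondegenerate quadratic forms of even dimension, and put $I^j_q(F)=I^{j-1}(F)\cdot I_q(F)$. By Kato \cite{Kato82a}, there are isomorphisms $e_j:I^j_q(F)/I^{j+1}_q(F)\to H^j_1(F)$ that send Pfister forms to the corresponding symbols.

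Let $\pi=\Pfi{b_1,\dots,b_n\,;\,a}$ be an anisotropic Pfister form, so that $e_{n+1}(\pi)=\al$. Let $\vp$ be a nondegenerate neighbor of $\pi$, and let $Y$ be the smooth projective quadric of $\vp$.

\begin{thm}\label{pfister}
Let $j\ge1$ and $m=j-n-1$. The map $\eta^j_\infty$ of $Y$ is surjective, and for finite $r$
\[
\begin{split}
\coker(\eta^j_r)&\cong\ker(\eta^j_r)=\ker(\eta^j_\infty)=\al\cup K^M_m(F)\\
&\cong\coker\Bigl(\,\bigoplus_{y\in Y_{(0)}}K^M_m(F(y))\xrightarrow{\;\mathrm{Norm}\;}K^M_m(F)\Bigr)\,.
\end{split}
\]
\end{thm}
\begin{proof}
For a field extension $L/F$, the form $\vp_L$ is isotropic if and only if $\pi_L$ is hyperbolic. By Kato's theorem and the Hauptsatz (\cite[(23.7)]{EKM08}), this happens if and only if $\al_L=0$. In particular $\al\neq0$. A smooth quadric of positive dimension with a rational point is rational. So Prop.\;\ref{other} applies.
\end{proof}

\begin{coro}\label{witt}
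For every $j\ge n+1$, the kernel of $I^j_q(F)\to I^j_q(F(Y))$ is $I^{j-n-1}(F)\cdot\pi$.
\end{coro}
\begin{proof}
The kernel contains $I^{j-n-1}(F)\cdot\pi$, because $\pi$ is hyperbolic over $F(Y)$. Conversely, let $\psi$ lie in the kernel. All the data and hypotheses descend to a finitely generated subfield. So we may assume that $[F:F^2]$ is finite, and then $I^k_q(F)=0$ for large $k$. By Theorem\;\ref{pfister}, $e_j(\psi)$ is a multiple of $\al$. Hence there is $\rho\in I^{j-n-1}(F)$ with $\psi-\rho\pi\in I^{j+1}_q(F)$. This difference also dies over $F(Y)$, and we conclude by descending induction on $j$.
\end{proof}

\begin{remark}
For a conic with quaternion algebra $D$, Hu and Sun construct a complex whose homology is the annihilator of $(D)$ modulo the norms from closed points. They prove that it is exact in the degrees corresponding to $j\le3$ (\cite[Prop.\;5.5]{HS}). The case $n=1$ of Theorem\;\ref{pfister} shows that it is exact in all degrees.

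Theorem\;\ref{pfister} does not extend to arbitrary quadrics, since $\eta^3_\infty$ is not surjective for an anisotropic Albert form (\cite[Cor.\;8.5]{HS}). We do not compute the higher unramified cohomology of quadrics that are not Pfister neighbors. Nor do we know whether $T$ has a smooth projective model for all $p$ and $n$.
\end{remark}

\end{document}
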